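\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\renewcommand{\AA}{\mathbf{A}}
\newcommand{\Af}{\AA_{\mathrm{f}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
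\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title{Arithmeticity and algebraicity of regular cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buzzard and Gee, following Clozel, conjecture that the Hecke eigenvalues of an automorphic representation generate a number field exactly when its infinitesimal character is algebraic. The implication from algebraic to arithmetic is classical in regular weight. Much less is known about the converse.

We prove the conjecture for cuspidal representations whose infinitesimal character is regular and integral on the derived group, for a large class of split groups. Over an arbitrary number field this class includes all split reductive groups of type $A_n$, $B_n$, $E_6$ or $E_7$. Over totally real and CM fields it also includes type $C_n$, and type $D_n$ under a condition on the weight. The main step is to show that a cusp form cannot have a fixed unramified self-twist at almost all primes of degree one. For the first list of types, this step needs no Galois representations, no genericity and no condition at infinity. We finish with an example of mixed parity in type $E_7$.
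\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background}
Let $\pi$ be an automorphic representation of a reductive group $G$ over a number field $F$. One calls $\pi$ \emph{algebraic} if its infinitesimal character lies in a certain lattice, and \emph{arithmetic} if almost all of its Hecke eigenvalues lie in one number field. Each notion has two normalisations, labelled $L$ and $C$. Buzzard and Gee \cite[Conjectures 3.1.5 and 3.1.6]{BG} predict that the two notions agree in either normalisation. For $\GL_n$ this goes back to Clozel \cite{Clo}.

For tori the conjecture follows from a transcendence theorem of Waldschmidt \cite{Wa}; see \cite[\S 4]{BG}. For general $G$, the rational structure on Betti cohomology shows that cohomological cusp forms are $C$-arithmetic \cite{Clo, ST}. The implication from arithmetic to algebraic was proved for holomorphic modular forms in \cite{BG}, and for Hilbert modular forms by Demb\'el\'e, Loeffler and Pacetti \cite[Corollary 3.3]{DLP}; see also the discussion of mixed parity by Patrikis \cite[\S 2.5]{Pat}. We know of no general result in this direction in higher rank.

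Suppose that $\pi$ is cohomological on the derived group. If $\pi$ is arithmetic, then Waldschmidt's theorem, applied to the central character, shows that the infinitesimal character is rational. The problem is to exclude denominators. A denominator defines an element $\zeta$ in the centre of the dual group, and it affects only those Hecke operators on which $\zeta$ acts non-trivially. So one must rule out the possibility that all these operators annihilate $\pi$. In \cite{DLP} this is done using Galois representations. Such representations are not available over a general number field, and for groups such as $E_7$ there is no Rankin--Selberg theory to replace them.

\subsection*{Goals of this article}
We take $G$ split and $\pi$ cuspidal, and we work under one of the following hypotheses.
\begin{enumerate}[(a)]
\item The derived group of $G$ is almost simple, and is not of type $C_n$ with $n \ge 4$ or $D_n$ with $n \ge 8$. The field $F$ is arbitrary.
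\item The field $F$ is totally real or CM, $G$ has no simple factor of type $E_6$ or $E_7$, and $\pi$ is regular integral and satisfies condition (D) of Definition \ref{def:reg}. (Condition (D) concerns only the factors of type $D_n$.)
\end{enumerate}
Our results are as follows.
\begin{enumerate}
\item Under (a) or (b), if $\zeta \ne 1$ is central in the dual group, then there are infinitely many primes $v$ of degree one at which the Satake parameter $s_v$ is not conjugate to $\zeta s_v$ (Theorem \ref{thm:twist}).
\item Under (a) or (b), a regular integral $\pi$ is $L$-arithmetic if and only if it is $L$-algebraic, and is $C$-arithmetic if and only if it is $C$-algebraic. In fact, algebraicity already follows if the Hecke eigenvalues lie in an algebraic extension of $\QQ$ ramified at finitely many primes. This is our main result, Theorem \ref{thm:main}.
\item Under (a), and with no condition at infinity, $\pi$ cannot be both $L$-arithmetic and $C$-arithmetic unless the two notions coincide for $G$ (Corollary \ref{cor:both}).
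\end{enumerate}
We do not prove the whole conjecture. Irregular weights, non-split groups, and the split cases outside (a) and (b) are not covered by (2).

Section 1 recalls the conjecture. In Section 2 we show that Hecke eigenvalues lie in a Kummer extension determined by the weight. This extends to all split groups the relation between naive and normalised eigenvalues in \cite[\S 3.3]{BG} and \cite[\S 2.3]{DLP}. Section 3 proves (1). In case (a) we use the functional equation of intertwining operators, a standard tool for comparing Plancherel measures (see \cite[Appendix B]{GI}). We take an alternating product of this equation over Dirichlet twists, chosen so that the primes of higher degree drop out exactly. For $\GL_n$, such primes have been handled using auxiliary extensions by Ramakrishnan \cite{Ram} and Martin--Ramakrishnan \cite{MR}, and prime powers have been handled using a power sieve by Jiang \cite{Jia}. Section 4 deduces (2) and (3), and Section 5 contains the example.

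\subsection*{Notation}
\begin{itemize}
\item $F$ is a number field, with ad\`eles $\AA$ and finite ad\`eles $\Af$. The letter $\tau$ runs over the embeddings $F \to \CC$, and $\tilde F \subset \CC$ is the compositum of their images.
\item For a finite place $v$, we write $\mathcal{O}_v$ for the integers of $F_v$, $\varpi_v$ for a uniformiser, and $q_v$ for the size of the residue field. The \emph{degree} of $v$ is its residue degree over $\QQ$.
\item $G$ is a split connected reductive group over $F$, with a split maximal torus $T$ and a choice of positive roots. We put $K_v = G(\mathcal{O}_v)$.
\item $X$ and $Y$ are the character and cocharacter groups of $T$, $Q^\vee \subseteq Y$ is the coroot lattice, $W$ is the Weyl group, and $\delta$ is half the sum of the positive roots.
\item $X_0 \subseteq X$ is the annihilator of $Q^\vee$, that is, the character group of $G$.
\item $\hat T = \Hom(Y, \CC^\times)$, and $\mu(s)$ is the value of $s \in \hat T$ at $\mu \in Y$. The centre $Z(\hat G)$ of the dual group is $\Hom(Y/Q^\vee, \CC^\times)$.
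\end{itemize}
Cuspidal representations are irreducible, but need not be unitary.

\section{Algebraic and arithmetic representations}

\subsection{Satake parameters}
Let $\pi$ be a cuspidal automorphic representation of $G(\AA)$. For almost all $v$, the factor $\pi_v$ has a $K_v$-fixed line and embeds in the normalised induction of an unramified character $\eta$ of $T(F_v)$. The \emph{Satake parameter} $s_v \in \hat T$ is given by $\mu(s_v) = \eta(\mu(\varpi_v))$, and is well defined up to $W$.

For $\mu \in Y$, let $a_v(\mu)$ be the eigenvalue of the double coset $K_v \mu(\varpi_v) K_v$ on the fixed line, and put $m_\mu(s) = \sum_{\mu' \in W\mu} \mu'(s)$. The Satake transform is triangular \cite[\S 3]{Gro}. Hence, for each coset $c \in Y/Q^\vee$,
\begin{equation}\label{eq:span}
 \sum_{\mu \in c} \QQ \, a_v(\mu) = \sum_{\mu \in c} \QQ \, q_v^{\langle \delta, \mu\rangle} m_\mu(s_v).
\end{equation}

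\begin{lemma}\label{lem:nonzero}
Let $\zeta \in Z(\hat G)$, and suppose that $\zeta s_v \notin W s_v$. Then there is $\mu \in Y$ with $\mu(\zeta) \ne 1$ and $m_\mu(s_v) \ne 0$. The same holds with $a_v(\mu)$ in place of $m_\mu(s_v)$.
\end{lemma}

\begin{proof}
The functions $m_\mu$ separate the $W$-orbits in $\hat T$, and $m_\mu(\zeta s) = \mu(\zeta) m_\mu(s)$. This gives the first claim. The second follows from \eqref{eq:span}.
\end{proof}

\subsection{The conjecture}
The infinitesimal character of $\pi$ is a collection of elements $\lambda_\tau \in X \otimes \CC$, each defined up to $W$.

\begin{definition}
We say $\pi$ is \emph{$L$-algebraic} if $\lambda_\tau \in X$ for all $\tau$, and \emph{$C$-algebraic} if $\lambda_\tau \in \delta + X$ for all $\tau$. We say $\pi$ is \emph{$L$-arithmetic} (resp.\ \emph{$C$-arithmetic}) if some number field contains $m_\mu(s_v)$ (resp.\ $a_v(\mu)$) for all $\mu$ and all $v$ outside a finite set.
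\end{definition}

\begin{conjecture}[Buzzard--Gee]\label{conj}
The representation $\pi$ is $L$-arithmetic if and only if it is $L$-algebraic. It is $C$-arithmetic if and only if it is $C$-algebraic.
\end{conjecture}

\begin{definition}\label{def:reg}
We say $\pi$ is \emph{regular integral} if $\langle \lambda_\tau, \alpha^\vee \rangle$ is a non-zero integer for every $\tau$ and every coroot $\alpha^\vee$. We then choose each $\lambda_\tau$ to be dominant.

Such a $\pi$ \emph{satisfies (D)} if, for every simple factor of type $D_n$ ($n \ge 4$), with simple roots $\alpha_1, \dots, \alpha_n$ in a fixed Bourbaki numbering, we have $\langle \lambda_\tau, \alpha_{n-1}^\vee \rangle \ne \langle \lambda_\tau, \alpha_n^\vee\rangle$ for all $\tau$.
\end{definition}

These conditions involve only the derived group, so they are unchanged by twisting. For example, any twist of a Hilbert eigenform with all weights at least $2$ is regular integral, whatever the parities of the weights.

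\subsection{Two reductions}\label{sect:red}
Choose a central extension $G' \to G$ by a split torus such that $G'$ has simply connected derived group. It is surjective on $F$-points and on $\AA$-points, so $\pi$ pulls back to a cuspidal representation $\pi'$. The lattice $X$ is saturated in $X'$, so $\pi'$ is $L$- or $C$-algebraic exactly when $\pi$ is. The map $Y' \to Y$ is surjective, so $\hat T \subseteq \hat T'$ and $Z(\hat G) \subseteq Z(\hat G')$. The two representations have the same Satake parameters, and the same numbers $m_\mu(s_v)$ and $q_v^{\langle\delta,\mu\rangle} m_\mu(s_v)$. Thus, in proving Theorems \ref{thm:twist} and \ref{thm:main}, we may assume that \emph{the derived group $G_1$ of $G$ is simply connected}.

In this case $X \to \Hom(Q^\vee, \ZZ)$ is surjective. So every element of $X \otimes \CC$ that is integral on the coroots lies in $X + (X_0 \otimes \CC)$. In particular $\delta \in t_0 + X$ for some $t_0 \in X_0 \otimes \QQ$. Twisting $\pi$ by the positive character $|t_0|$ adds $t_0$ to every $\lambda_\tau$, and multiplies $\mu(s_v)$ by $q_v^{-\langle t_0, \mu\rangle}$. Hence $\pi$ is $L$-algebraic if and only if $\pi \otimes |t_0|$ is $C$-algebraic. By \eqref{eq:span}, the $m_\mu(s_v)$ for $\pi$ generate the same field as the $a_v(\mu)$ for $\pi \otimes |t_0|$. It therefore suffices to treat the $C$-normalisation.

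\section{Hecke eigenvalues and Kummer theory}\label{sect:kummer}

\subsection{Setup}
In this section $G_1$ is simply connected and $\pi$ is regular integral. We write
\begin{equation}\label{eq:t}
 \lambda_\tau = \Lambda_\tau + \delta + t_\tau, \qquad \Lambda_\tau \in X \text{ dominant}, \quad t_\tau \in X_0 \otimes \CC.
\end{equation}
Then $\pi$ is $C$-algebraic if and only if every $t_\tau$ lies in $X_0$.

Let $\nu: G \to D = G/G_1$ be the quotient map, so that $D$ is a split torus with character group $X_0$. Let $D(F)^+$ be the group of totally positive elements of $D(F)$.

Realise $\pi$ in the space of cusp forms, and choose $\varphi \in \pi$ with $\varphi(1) \ne 0$. Choose a finite set $S$ of finite places, and an open compact subgroup $K = K_S \times \prod_{v \notin S} K_v$ fixing $\varphi$. The group
\[ C_K = D(F)^+ \backslash D(\Af) / \nu(K) \]
is finite, of order $h$ say. The \emph{class} of a pair $(v, \mu)$, with $v \notin S$ and $\mu \in Y$, is the image of $\nu(\mu(\varpi_v))$ in $C_K$.

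\subsection{Rationality}

\begin{proposition}\label{prop:kummer}
Suppose that $e \ge 1$ is an integer with $e t_\tau \in X_0$ for all $\tau$. Then there is a number field $E_0 \supseteq \tilde F$ with the following property. Let $v_1, \dots, v_k \notin S$ be distinct, let $\mu_1, \dots, \mu_k \in Y$, and put $g = \prod_i \mu_i(\varpi_{v_i})$. If $x \in D(F)^+ \cap \nu(gK)$, then
\[ \Big( \prod_i a_{v_i}(\mu_i) \Big)^{e} \cdot \prod_\tau \tau\big( (e t_\tau)(x) \big) \]
is the $e$-th power of an element of $E_0$.
\end{proposition}

\begin{proof}
Let $\cG = G_1(F \otimes \RR)$. This is a connected semisimple Lie group; let $\fg$ be its Lie algebra and $K_\infty$ a maximal compact subgroup. Put $K_1 = K \cap G_1(\Af)$ and $\Gamma = G_1(F) \cap K$. Let $V$ be the tensor product over $\tau$ of the algebraic representations of highest weight $\Lambda_\tau$. It is a representation of $G(F \otimes \RR)$, and its restriction to $G(F)$ is defined over $\tilde F$.

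Let $\cU$ be the space of restrictions to $\cG$ of the forms in $\pi^K$. It is non-zero, because $\varphi(1) \ne 0$. It consists of cusp forms on $\Gamma \backslash \cG$, so it is a direct sum of irreducible unitary $(\fg, K_\infty)$-modules, each having the infinitesimal character of $V$. By Salamanca-Riba \cite{SR} and Vogan--Zuckerman \cite{VZ}, every such module has non-zero cohomology with coefficients in $V^\vee$. Cuspidal cohomology injects into group cohomology \cite[Corollary 5.5]{Bor}. We thus obtain a non-zero subspace
\[ H_\cU = H^*(\fg, K_\infty; \cU \otimes V^\vee) \subseteq H^*(\Gamma, V^\vee). \]

Next we represent $KgK$ by rational elements. The map $G(F) \to D(F)$ is surjective, and $G_1(\Af) = G_1(F) K_1$ by strong approximation. So there is $\gamma \in G(F) \cap gK$ with $\nu(\gamma) = x$. Since $K_v = G_1(\mathcal{O}_v) T(\mathcal{O}_v)$, we have $KgK = K_1 g K$. This equals $\Gamma \gamma K$, because $\Gamma$ is dense in $K_1$. Write $\Gamma \gamma \Gamma = \bigsqcup_j \gamma_j \Gamma$. All the $\gamma_j$ have image $x$ in $D(F)$, so they are distinct modulo $K$, and $KgK = \bigsqcup_j \gamma_j K$.

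Let $Z$ be the connected centre of $G$. Since $x$ is totally positive, we can write $x = \nu(z)$ in $D(F \otimes \RR)$, where $z = \exp \Xi$ and $\Xi$ is in the Lie algebra of $Z(F \otimes \RR)$. Then $\gamma_j = z u_j$ with $u_j \in \cG$. Let $\omega_\pi$ and $\omega_V$ be the central characters of $\pi$ and $V$, and put $a = \prod_i a_{v_i}(\mu_i)$. For $\psi \in \pi^K$ and $u \in \cG$, left invariance under $G(F)$ gives
\[ a \, \psi(u) = \sum_j \psi(u \, \gamma_{j, \mathrm{f}}) = \sum_j \psi(\gamma_{j,\infty}^{-1} u) = \omega_\pi(z)^{-1} \sum_j \psi(u_j^{-1} u). \]
The operator $\psi \mapsto \sum_j \psi(u_j^{-1} \, \cdot \,)$ induces on $H^*(\Gamma, V^\vee)$ the Hecke operator of the double coset $\bigsqcup_j u_j \Gamma \subset \cG$. As $u_j$ acts on $V^\vee$ by $\omega_V(z) \gamma_j$, this Hecke operator is $\omega_V(z) [\Gamma \gamma \Gamma]$. Therefore $[\Gamma \gamma \Gamma]$ acts on $H_\cU$ by the scalar
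\begin{equation}\label{eq:scalar}
 a \, \frac{\omega_\pi(z)}{\omega_V(z)} = a \exp\Big( \sum_\tau \langle t_\tau, \Xi_\tau \rangle \Big).
\end{equation}
The $e$-th power of this scalar is the expression in the statement.

Finally, the operators $[\Gamma \gamma \Gamma]$, for all choices of $g$ and $x$, preserve an $\tilde F$-structure on the finite-dimensional space $H^*(\Gamma, V^\vee)$. So they generate a finite-dimensional $\tilde F$-algebra. This algebra acts on $H_\cU$ through a homomorphism to $\CC$, whose image is a number field $E_0$ containing all the scalars \eqref{eq:scalar}.
\end{proof}

Note that an element $x$ as in the proposition exists whenever $k = h$ and the pairs $(v_i, \mu_i)$ all have the same class.

\begin{corollary}\label{cor:kummer}
If $e t_\tau \in X_0$ for all $\tau$, then some number field contains $a_v(\mu)^e$ for all $\mu$ and almost all $v$. In particular, if $\pi$ is $C$-algebraic then it is $C$-arithmetic.
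\end{corollary}

\begin{proof}
We treat each of the finitely many classes separately. We may ignore a class if its non-zero eigenvalues occur at only finitely many places. Otherwise, fix $h-1$ pairs of this class, at distinct places and with non-zero eigenvalues, and let $b$ be the product of the corresponding numbers $a_v(\mu)^e$. By the proposition, $a_v(\mu)^e \in b^{-1} E_0$ for every pair of this class at any other place. Multiplying $h$ non-zero such numbers at distinct places, and applying the proposition again, gives $b^h \in E_0$. So $E_0(b)$ is a number field.
\end{proof}

The last assertion of the corollary is the known half of Conjecture \ref{conj}.

\section{Local self-twists}

The aim of this section is the following theorem. In case (a) it makes no assumption on the infinitesimal character.

\begin{theorem}\label{thm:twist}
Let $\pi$ be a cuspidal automorphic representation of $G(\AA)$, and assume (a) or (b). Let $\zeta \in Z(\hat G)$ be non-trivial. Then $\zeta s_v \notin W s_v$ for infinitely many places $v$ of degree one.
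\end{theorem}

\subsection{Changing the centre}
By \S \ref{sect:red} we may assume that $G_1$ is simply connected. Then $\hat G_1$ is the adjoint group of $\hat G$. Let $\hat G_{\mathrm{sc}}$ be its simply connected cover, with centre $\cZ$. Let $\bar s_v$ be the image of $s_v$ in $\hat G_1$, choose a lift $\tilde s_v \in \hat G_{\mathrm{sc}}$, and put
\[ \cZ_v = \{ \xi \in \cZ : \xi \tilde s_v \in W \tilde s_v \}. \]
This group depends only on the $W$-orbit of $\bar s_v$.

\begin{lemma}\label{lem:lift}
An element $\zeta \in Z(\hat G)$ satisfies $\zeta s_v \in W s_v$ if and only if it is the image of an element of $\cZ_v$.
\end{lemma}

\begin{proof}
For $w \in W$, each of $w(s_v) s_v^{-1}$ and $w(\tilde s_v) \tilde s_v^{-1}$ is central exactly when $w$ fixes $\bar s_v$. The first element is the image of the second, since $s_v$ differs from the image of $\tilde s_v$ by a central element.
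\end{proof}

\begin{lemma}\label{lem:extend}
Let $G'$ be any split reductive group with derived group $G_1$. There is a cuspidal automorphic representation of $G'(\AA)$ having the same parameters $\bar s_v$ as $\pi$ for almost all $v$, and the same infinitesimal character on $G_1$.
\end{lemma}

\begin{proof}
By the main theorem of \cite{LS}, the restriction of $\pi$ to $G_1(\AA)$ contains a cuspidal representation $\pi_1$, and $\pi_1$ occurs in the restriction of a cuspidal representation of $G'(\AA)$. The Satake parameters and the infinitesimal character of $\pi_1$ can be computed from either of these two representations.
\end{proof}

\subsection{Intertwining operators}
Let $H$ be a split, simply connected, almost simple group over $F$. Let $\alpha$ be a simple root, and $P = MN$ the maximal parabolic subgroup obtained by omitting $\alpha$. The fundamental weight $\kappa$ attached to $\alpha$ is a character of $M$. The \emph{level} of a root $\beta$ in $N$ is $n(\beta) = \langle \kappa, \beta^\vee \rangle$, an integer between $1$ and $6$.

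Let $\sigma$ be a cuspidal automorphic representation of $M(\AA)$. At an unramified place, consider the multiset
\[ \cB_v = \{ \beta^\vee(s_v(\sigma)) : n(\beta) = 1 \}. \]
It is well defined, since the Weyl group of $M$ preserves levels. Let $d$ be its size.

\begin{theorem}\label{thm:levi}
There are infinitely many places $v$ of degree one such that $\cB_v$ is not stable under multiplication by any root of unity other than $1$.
\end{theorem}

Twisting by a power of $|\kappa|$ only rescales $\cB_v$, so we may take $\sigma$ unitary. We first recall the standard facts that we need.

For $z \in \CC$, induce $\sigma \otimes |\kappa|^z$ from $P$ and from the opposite parabolic $M\bar N$. Let $J(z)$ and $J'(z)$ be the intertwining operators between these two representations, given by integration over $\bar N(\AA)$ and $N(\AA)$ with the Tamagawa measures. They converge for $\Re z \gg 0$ and $\Re z \ll 0$ respectively, they continue meromorphically, and $J'(z) J(z) = 1$ \cite[IV.1.10]{MW}. The local operators also continue meromorphically, and $J_v'(z) J_v(z)$ is a non-zero meromorphic scalar $j_v(\sigma_v, z)$.

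Put $f_v(y) = (1 - q_v^{-1} y)/(1 - y)$. At an unramified place, the Gindikin--Karpelevich formula \cite{Lan71} says that $J_v$ and $J_v'$ multiply the normalised spherical vectors by
\[ c_v(\sigma, z) = \prod_\beta f_v(y_\beta), \quad c'_v(\sigma, z) = \prod_\beta f_v(y_\beta^{-1}), \qquad y_\beta = \beta^\vee(s_v(\sigma)) \, q_v^{-n(\beta) z}, \]
where $\beta$ runs over the roots in $N$. Let $\Sigma$ be a finite set of places, containing the infinite places and those where $\sigma$ or $F$ is ramified. The products $c^\Sigma = \prod_{v \notin \Sigma} c_v$ and $c'^{\Sigma} = \prod_{v \notin \Sigma} c_v'$ converge absolutely in a right and a left half-plane respectively. By the facts above, they continue meromorphically and satisfy
\begin{equation}\label{eq:fe}
 c^\Sigma(\sigma, z) \, c'^{\Sigma}(\sigma, z) \prod_{v \in \Sigma} j_v(\sigma_v, z) = 1.
\end{equation}

Lastly, suppose that $v$ is finite and $\sigma_v$ embeds in the principal series attached to a character $\eta$, possibly ramified. Factoring the operators into rank one operators \cite[IV.3]{Wal} gives, up to a non-zero constant,
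\begin{equation}\label{eq:rankone}
 j_v(\sigma_v, z) = \prod_\beta j\big( (\eta \circ \beta^\vee) \, |\cdot|^{n(\beta) z} \big).
\end{equation}
Here $j(\xi)$ is the corresponding scalar for $\SL_2(F_v)$. If $\xi$ is unramified, then $j(\xi) = f_v(y) f_v(y^{-1})$ with $y = \xi(\varpi_v)$. If $\xi$ is ramified, then $j(\xi)$ is non-zero and is unchanged by unramified twists of $\xi$.

\begin{proof}[Proof of Theorem \ref{thm:levi}]
Suppose the theorem is false. The order of a root of unity stabilising $\cB_v$ divides $d$. Let $R$ be the set of primes up to $\max(d, 6, [F:\QQ])$, and let $m$ be their product. We can choose a finite set $S_0$ of rational primes such that, for every finite $v$ not above $S_0$:
\begin{itemize}
\item $F$ and $\sigma$ are unramified at $v$;
\item if $v$ has degree one, then $\cB_v$ is stable under the $r$-th roots of unity for some $r \in R$.
\end{itemize}

Choose a prime $\ell \notin S_0$ that splits completely in $F$ and in the field generated by the $2m$-th roots of unity and the $m$-th roots of the primes in $S_0$. Then $\ell \equiv 1 \bmod 2m$, and $-1$ and the primes in $S_0$ are $m$-th powers modulo $\ell$. For each $r \in R$, take a Dirichlet character modulo $\ell$ of order $r$, and compose it with the norm to get an id\`ele class character $\chi_r$ of $F$. These characters have the following properties.
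\begin{enumerate}[(i)]
\item If $v$ is infinite or lies above $S_0$, then $\chi_{r,v} = 1$.
\item If $v \nmid \ell$ is finite, then $\chi_{r,v}$ is unramified. It is trivial if $r$ divides the degree of $v$.
\item If $v \mid \ell$, then the restriction of $\chi_{r,v}$ to $\mathcal{O}_v^\times$ has order $r$.
\end{enumerate}

For a subset $A \subseteq R$, put $\chi_A = \prod_{r \in A} \chi_r$ and $\sigma_A = \sigma \otimes (\chi_A \circ \kappa)$. Given non-zero meromorphic functions $\phi(A)$, write
\[ \Delta \phi = \prod_{A \subseteq R} \phi(A)^{(-1)^{|A|}}. \]
Say that $\phi$ \emph{ignores} $r$ if $\phi(A \cup \{r\}) = \phi(A)$ for all $A$. If $\phi$ ignores some $r \in R$, then $\Delta \phi = 1$.

We apply $\Delta$ to the identities \eqref{eq:fe} for the representations $\sigma_A$, taking $\Sigma$ to be the set of places above $S_0 \cup \{\ell, \infty\}$. Let $v \notin \Sigma$. Replacing $\sigma$ by $\sigma_A$ multiplies $y_\beta$ by $\chi_A(\varpi_v)^{n(\beta)}$. Consider the part of $c_v(\sigma_A, z)$ coming from the roots of a fixed level $n$.
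\begin{itemize}
\item If $n > 1$, it ignores any prime dividing $n$.
\item If $n = 1$ and $v$ has degree greater than one, it ignores any prime dividing that degree, by (ii).
\item If $n = 1$ and $v$ has degree one, it ignores a prime $r$ such that $\cB_v$ is stable under the $r$-th roots of unity.
\end{itemize}
Thus $\Delta c_v = 1$, and in the same way $\Delta c_v' = 1$. Hence $\Delta c^\Sigma = 1$ and $\Delta c'^\Sigma = 1$, first in the respective half-planes of convergence and then everywhere. By (i), we also have $\Delta j_v = 1$ for the places $v \in \Sigma$ not dividing $\ell$. We are left with
\[ \prod_{v \mid \ell} \Delta j_v = 1. \]

Now let $v \mid \ell$, so that $q_v = \ell$. Since $\sigma_v$ is unramified, we can compute $j_v(\sigma_{A,v}, z)$ from \eqref{eq:rankone}. The factors of level greater than one disappear under $\Delta$, as before. If $A$ is non-empty, then $\chi_{A,v}$ is ramified by (iii), so the factors of level one are independent of $z$. Only $A = \varnothing$ remains. We conclude that the rational function
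\[ \prod_{v \mid \ell} \ \prod_{b \in \cB_v} \frac{(1 - \ell^{-1} b y)(1 - \ell^{-1} b^{-1} y^{-1})}{(1 - by)(1 - b^{-1} y^{-1})} \]
of $y = \ell^{-z}$ is a non-zero constant. But if $b_0$ is one of the numbers $b$ of least absolute value, then at $y = \ell / b_0$ the numerator vanishes and the denominator does not. This is a contradiction.
\end{proof}

\begin{remark}
It matters that all the $\chi_r$ ramify at the same prime. If their conductors were coprime, every local factor would ignore some $r$, and the alternating product would carry no information.
\end{remark}

\subsection{Proof of Theorem \ref{thm:twist} in case (a)}
By Lemma \ref{lem:lift}, we may assume that $\zeta$ lies in the image of $\cZ$. This disposes of the types $G_2$, $F_4$ and $E_8$, for which $\cZ$ is trivial.

For each remaining type, Table \ref{table} gives a group $H$ with a maximal Levi subgroup $M$ whose derived group is isomorphic to $G_1$. (Recall that $C_2 = B_2$ and $D_3 = A_3$.) In each case the omitted root $\alpha$ is joined, by a single edge, to exactly one simple root of $M$. The restriction of $-\alpha^\vee$ to the maximal torus of $\hat G_{\mathrm{sc}}$ is the fundamental weight attached to that node, and the table names the corresponding representation.

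\begin{table}[ht]
\caption{The Levi subgroups used in case (a).}\label{table}
\begin{tabular}{lllc}
\toprule
$G_1$ & $H$ & representation of $\hat G_{\mathrm{sc}}$ & $d$ \\
\midrule
$A_{n-1}$ & $A_n$ & standard & $n$ \\
$B_n$ ($n \ge 2$) & $B_{n+1}$ & standard & $2n$ \\
$C_3$ & $F_4$ & spin & $8$ \\
$D_n$ ($n = 4, 6$) & $D_{n+1}$ & standard & $2n$ \\
$D_n$ ($n = 5, 6, 7$) & $E_{n+1}$ & half-spin & $2^{n-1}$ \\
$E_6$ & $E_7$ & minuscule & $27$ \\
$E_7$ & $E_8$ & minuscule & $56$ \\
\bottomrule
\end{tabular}
\end{table}

Let $\theta$ be the restriction of $\alpha^\vee$ to $\cZ$, and let $\sigma$ be a cuspidal representation of $M(\AA)$ given by Lemma \ref{lem:extend}. Every coroot of level one is congruent to $\alpha^\vee$ modulo the coroots of $M$. So, by Lemma \ref{lem:lift} for $M$, the multiset $\cB_v$ is stable under $\theta(\cZ_v)$. Theorem \ref{thm:levi} now shows that $\theta(\cZ_v) = 1$ for infinitely many $v$ of degree one.

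It remains to choose $\theta$ so that it takes the value $1$ at no preimage of $\zeta$. Outside types $D_4$ and $D_6$, the group $\cZ$ is cyclic and $\theta$ is faithful, so this is automatic. In types $D_4$ and $D_6$ we have $\cZ \cong (\ZZ/2)^2$. Here we may vary the identification of $G_1$ with the derived group of $M$ by a diagram automorphism, and the table then provides all three non-trivial characters of $\cZ$. We take one that is trivial on the kernel of $\cZ \to Z(\hat G)$ and non-trivial on a preimage of $\zeta$. \qed

\subsection{Representations over CM fields}
For case (b) we transfer to general linear groups. The transfer need not have an algebraic twist over $F$, but it acquires one over a CM field. This device is due to Blasius and Rogawski \cite{BR} for $\GL_2$, and it is applied to the arithmeticity of Hilbert modular forms in \cite[\S 3.2]{DLP}.

\begin{proposition}\label{prop:neat}
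Let $F$ be totally real or CM, and let $\Pi_1, \dots, \Pi_k$ be automorphic representations of groups $\GL_{n_i}(\AA)$. Suppose that, for each $i$ and $\tau$, the infinitesimal character of $\Pi_i$ at $\tau$ consists of $n_i$ distinct numbers, all congruent modulo $\ZZ$. Then there are infinitely many $v$ of degree one such that, for every $i$, no quotient of two Satake eigenvalues of $\Pi_{i,v}$ is a root of unity of order between $2$ and $n_i$.
\end{proposition}

\begin{proof}
Choose a CM field $L \supseteq F$ with $[L:F] \le 2$, and let $\Pi$ be one of the $\Pi_i$. It is a constituent of a representation induced from cuspidal data \cite{Lan79}. Apply base change \cite[Chapter 3, Theorems 4.2 and 5.1]{AC} to these data. We obtain cuspidal representations $\Pi^{(1)}, \Pi^{(2)}, \dots$ of general linear groups over $L$. Their infinitesimal characters together make up that of $\Pi$, and so do their Satake eigenvalues at almost all places split in $L$.

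We claim that there is a Hecke character $\psi$ of $L$ such that every $\Pi^{(j)} \otimes \psi^{-1}$ is $L$-algebraic. At an infinite place $w$, write the Langlands parameter of $\Pi^{(1)}$ as $\bigoplus_{i=1}^n z^{p_i} \bar z^{q_i}$. We first show that $p_i + q_i$ is independent of $i$. For this we may twist $\Pi^{(1)}$ to be unitary. The multiset of pairs $(p_i, q_i)$ is then stable under $(p,q) \mapsto (-\bar q, -\bar p)$. As the $p_i$ are congruent modulo $\ZZ$, we get $\Re(p_i + q_i) \in \ZZ$. Since $\Pi^{(1)}_w$ is unitary and generic, we also have $|\Re(p_i + q_i)| < 1$ \cite{Vog}. So the numbers $p_i + q_i$ are purely imaginary and congruent modulo $\ZZ$, hence equal.

Put $\psi_w(z) = z^{p_1} \bar z^{q_1}$. The central character of $\Pi^{(1)}_w$ is $\psi_w^n$ times an integer power of $z/|z|$. Because $L$ is CM, the character $z/|z|$ sends the units of $L$ to roots of unity. Therefore $\prod_w \psi_w$ has finite order on the units. By Weil's criterion \cite{Wei}, it is the archimedean part of a Hecke character $\psi$. This character proves the claim, since the entries of the infinitesimal character of $\Pi$ at each embedding are congruent modulo $\ZZ$.

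Fix a prime $\ell > \max_i n_i$ and an isomorphism $\CC \cong \overline{\QQ}_\ell$. Each $\Pi^{(j)} \otimes \psi^{-1}$ is cuspidal, regular and $L$-algebraic. By \cite{HLTT, Sch}, there is a continuous $\ell$-adic representation of $\Gal(\overline L/L)$ whose Frobenius eigenvalues are its Satake eigenvalues at almost all places. Choose stable lattices in these representations, for all $j$ and all $\Pi$. Let $L'/L$ be a finite extension trivialising all their reductions.

Let $v$ lie above a sufficiently large rational prime that splits completely in $L'$. Then every quotient of two Satake eigenvalues of $\Pi_v$ is congruent to $1$ modulo the maximal ideal of $\overline{\ZZ}_\ell$, as the value of $\psi$ cancels. Such a quotient cannot be a non-trivial root of unity of order prime to $\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:twist} in case (b)}
By Lemma \ref{lem:lift}, it is enough to show that $\cZ_v = 1$ for infinitely many $v$ of degree one. The group $\cZ_v$ is a product over the simple factors of $G_1$, and only the classical factors contribute.

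Each classical factor is the derived group of one of the split groups $\GL_n$, $\GSpin_{2n+1}$, $\Sp_{2n}$ or $\GSpin_{2n}$, and Lemma \ref{lem:extend} gives a cuspidal representation of that group. This representation has a weak transfer $\Pi$ to a general linear group, along the standard representation of the dual group, compatible with infinitesimal characters. For the last three families this is the main theorem of Cai, Friedberg and Kaplan \cite{CFK}.

The transfers satisfy the hypothesis of Proposition \ref{prop:neat}. For $\GL_n$ this is clear. For $\Sp_{2n}$ the infinitesimal character is $\{0, \pm l_1, \dots, \pm l_n\}$, with the $l_i$ distinct positive integers. For the general spin groups it is $\{c \pm l_1, \dots, c \pm l_n\}$, where the $l_i$ are all in $\ZZ$ or all in $\frac12 + \ZZ$, and the $|l_i|$ are distinct. They are non-zero by regularity in type $B_n$, and by (D) in type $D_n$.

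Let $v$ be one of the places given by the proposition, outside the finite set where the Satake parameters may fail to match. Suppose that $\xi \ne 1$ lies in the component of $\cZ_v$ for some classical factor. We look at the eigenvalues of $\tilde s_v$ in the standard representation of that factor. They are those of $\Pi_v$ up to a common scalar.

If $\xi$ acts on the standard representation by a scalar other than $1$, then this scalar is a quotient of two eigenvalues, and its order divides the dimension. This contradicts the choice of $v$.

Otherwise the factor has type $C_n$ or $D_n$, and $\xi$ acts by $-1$ on the spin representation, or on both half-spin representations. So $\tilde s_v$ has trace zero in these representations. In type $C_n$, write the standard eigenvalues as $1, x_1^{\pm 1}, \dots, x_n^{\pm 1}$. The spin trace is $\prod_i (x_i^{1/2} + x_i^{-1/2})$, so some $x_i$ equals $-1$. In type $D_n$, write them as $x_1^{\pm 1}, \dots, x_n^{\pm 1}$. The sum and the difference of the half-spin traces are $\prod_i (x_i^{1/2} \pm x_i^{-1/2})$, so some $x_i$ equals $-1$ and some $x_j$ equals $1$. In both cases $-1$ is a quotient of two eigenvalues, which is again a contradiction. \qed

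\section{The main theorem}

\begin{theorem}\label{thm:main}
Let $G$ be a split connected reductive group over $F$, and let $\pi$ be a regular integral cuspidal automorphic representation of $G(\AA)$. Assume (a) or (b). Then the following are equivalent:
\begin{enumerate}[(i)]
\item $\pi$ is $C$-algebraic;
\item $\pi$ is $C$-arithmetic;
\item there is an algebraic extension $E$ of $\QQ$, unramified outside a finite set of primes, containing $a_v(\mu)$ for all $\mu$ and almost all $v$.
\end{enumerate}
The same holds with $L$ in place of $C$, and $m_\mu(s_v)$ in place of $a_v(\mu)$. In particular, Conjecture \ref{conj} holds for $\pi$.
\end{theorem}

\begin{proof}
By \S \ref{sect:red}, we may assume that $G_1$ is simply connected and treat only the $C$-normalisation. We use the notation of Section \ref{sect:kummer}. Corollary \ref{cor:kummer} shows that (i) implies (ii), and (ii) plainly implies (iii).

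Assume (iii). For a cocharacter $\mu$ of the connected centre, the Hecke character $\omega_\pi \circ \mu$ takes the algebraic value $a_v(\mu)$ at almost every $\varpi_v$. Waldschmidt's theorem \cite{Wa} says that a Hecke character with this property has rational exponents at the infinite places. Hence each $t_\tau$ in \eqref{eq:t} lies in $X_0 \otimes \QQ$. Choose $e \ge 1$ with $e t_\tau \in X_0$ for all $\tau$, and let $E_0$ be as in Proposition \ref{prop:kummer}. The field $E_1 = E E_0$ is again unramified outside a finite set of primes.

Suppose that $t_{\tau_0} \notin X_0$ for some $\tau_0$. Then
\[ \zeta : \mu \mapsto \exp\big(2 \pi i \langle t_{\tau_0}, \mu \rangle\big) \]
is a non-trivial element of $Z(\hat G)$. By Theorem \ref{thm:twist} and Lemma \ref{lem:nonzero}, infinitely many places $v$ of degree one admit a $\mu$ with
\[ \langle t_{\tau_0}, \mu \rangle \notin \ZZ \qquad \text{and} \qquad a_v(\mu) \ne 0. \]
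Choose $h$ such pairs $(v_i, \mu_i)$, all of the same class in $C_K$. We may arrange that their residue characteristics $p_i$ are distinct, are unramified in $E_1$, and lie below no place of $S$. Put $g = \prod_i \mu_i(\varpi_{v_i})$, and choose $x \in D(F)^+ \cap \nu(gK)$. Since the $a_{v_i}(\mu_i)$ are non-zero elements of $E$, Proposition \ref{prop:kummer} shows that
\[ y = \prod_\tau \tau\big( (e t_\tau)(x) \big) \]
is an $e$-th power in $E_1^\times$.

Let $\operatorname{ord}$ be a valuation of $E_1$ with $\operatorname{ord}(p_1) = 1$ that induces $v_1$ on $F$ via $\tau_0$. It takes integer values, because $p_1$ is unramified in $E_1$. As $F_{v_1} = \QQ_{p_1}$, every embedding $\tau \ne \tau_0$ induces a place above $p_1$ different from $v_1$. Such a place is outside $S \cup \{v_1, \dots, v_h\}$, so $x$ is a unit there. Therefore
\[ \operatorname{ord}(y) = e \, \langle t_{\tau_0}, \mu_1 \rangle \notin e \ZZ, \]
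a contradiction. So every $t_\tau$ lies in $X_0$, which is (i).
\end{proof}

For example, the theorem applies to every regular integral cusp form on $\GL_n$, $\GSpin_{2n+1}$ or $\GSp_6$ over any number field, and on $\GSp_{2n}$ over any totally real or CM field.

If $\delta \notin X$, no representation is both $L$-algebraic and $C$-algebraic, so Conjecture \ref{conj} predicts the same for arithmeticity. We can prove this consequence in every weight.

\begin{corollary}\label{cor:both}
Assume (a), and suppose that $\delta \notin X$. Then no cuspidal automorphic representation of $G(\AA)$ is both $L$-arithmetic and $C$-arithmetic. This applies to $\PGL_{2n}$, to $\SO_{2n+1}$ and to the adjoint group of type $E_7$, over every number field.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:twist} and Lemma \ref{lem:nonzero} to $\zeta: \mu \mapsto \exp(2\pi i \langle \delta, \mu \rangle)$. For infinitely many $v$ of degree one, we obtain $\mu$ with $\langle \delta, \mu \rangle \in \frac12 + \ZZ$ and $m_\mu(s_v) \ne 0$. If the representation were arithmetic in both senses, then by \eqref{eq:span} a single number field would contain both $m_\mu(s_v)$ and $q_v^{\langle \delta, \mu\rangle} m_\mu(s_v)$ for almost all of these $v$. It would then contain $\sqrt p$ for infinitely many primes $p$, which is impossible.
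\end{proof}

\section{An example of mixed parity in type $E_7$}

Let $F$ be a real quadratic field, with embeddings $\tau_1$ and $\tau_2$. Let $G$ be the Levi subgroup of type $E_7$ in the split group $E_8$. Thus $G = (G_1 \times \mathbf{G}_m)/\{\pm 1\}$, and $X$ consists of the pairs $(\Lambda, k)$, where $\Lambda$ is a weight of $G_1$, $k \in \ZZ$, and $\Lambda(-1) = (-1)^k$. The group $X_0$ is generated by $\nu = (0,2)$.

Let $\omega_7$ be the highest weight of the $56$-dimensional representation, so that $\omega_7(-1) = -1$. The group $G_1(\RR)$ has discrete series. By Savin's theorem on limit multiplicities \cite{Sav}, there are cuspidal representations of $G_1(\AA)$ with infinitesimal character $\delta$ at $\tau_1$ and $\delta + \omega_7$ at $\tau_2$. Extend one of them to a cuspidal representation $\pi$ of $G(\AA)$, using \cite{LS}. Then
\[ \lambda_{\tau_1} = (\delta, k_1), \qquad \lambda_{\tau_2} = (\delta + \omega_7, k_2), \]
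where $k_1$ and $k_2$ are the exponents of the central character.

For $\pi$ to be algebraic in either normalisation, $k_1$ and $k_2$ would have to be integers of opposite parity. But a Hecke character of $F$ with integer exponents has $k_1 = k_2$, as one sees by evaluating it on units. The same reasoning applies to any twist of $\pi$. By Theorem \ref{thm:main}, \emph{no twist of $\pi$ is $L$-arithmetic or $C$-arithmetic}.

On the other hand, the character $|x_1|^{k_1/2} |x_2|^{k_2/2}$ has finite order on the units, so it comes from a Hecke character. After twisting through $\nu$, we may therefore take $k_1 = k_2 = 0$. Corollary \ref{cor:kummer} then applies with $e = 2$. So almost all Hecke eigenvalues of $\pi$ are square roots of elements of a fixed number field, and by Theorem \ref{thm:main} the field they generate is ramified at infinitely many primes.

\end{document}
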